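# The minimax sample complexity of strongly monotone variational inequalities under Markovian noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fast temporal difference method of Kotsalis, Lan and Li solves generalized strongly monotone variational inequalities from one Markov trajectory. Every term of its complexity is multiplied by a mixing time $\tau$. We determine, up to universal constants, what mixing really costs. If halving the squared error takes $n$ independent samples, it takes $n+\tau\min\{n,m\}$ Markovian samples, where $m$ is the squared ratio of conditional bias to signal. The upper bound comes from a new "explore and replay" method. It holds in arbitrary Bregman geometry, on unbounded domains, and with state-dependent noise of finite variance. The matching lower bound holds for all randomized streaming algorithms.

## 1. Problem and results

### 1.1 Setting

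Let $X\subseteq\mathbb R^d$ be closed and convex. Let $\omega$ be differentiable and 1-strongly convex on $X$ for a norm $\|\cdot\|$, and put
$$V(x,u)=\omega(u)-\omega(x)-\langle\nabla\omega(x),u-x\rangle .$$
We seek the solution $x^*$ of the variational inequality (VI) for an operator $F$ on $X$. Write $D(x)=2V(x,x^*)\ge\|x-x^*\|^2$. As in Kotsalis, Lan and Li [1], we assume
$$\|F(x)-F(y)\|_*\le L\|x-y\|,\qquad \langle F(x),x-x^*\rangle\ge\mu D(x).\tag{1}$$
The operator need not be monotone. Given a starting point with $D\le R^2$ and an accuracy $\epsilon<R^2$, the goal is a point $\hat x$ with $\mathbb E D(\hat x)\le\epsilon$.

A *streaming algorithm* chooses a point $x$ at time $t$ and observes $\tilde F(x,\xi_t)$, where $(\xi_t)$ is a Markov chain. Its cost is the length of the trajectory, including skipped samples.

Let $\delta_t(x)=\tilde F(x,\xi_t)-F(x)$. Let $\mathcal F_t$ be generated by the chain up to time $t$ and the algorithm's independent random seed, and write $\mathbb E_t=\mathbb E[\cdot\mid\mathcal F_t]$. For an integer $\tau\ge1$, all $t\ge0$ and $k\ge1$, and all $\mathcal F_t$-measurable $x\in X$, we assume
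$$\mathbb E_t\|\delta_{t+k}(x)-\mathbb E_t\delta_{t+k}(x)\|_*^2\le\sigma^2+\varsigma^2\|x-x^*\|^2,\tag{V}$$
$$\|\mathbb E_t\delta_{t+k}(x)\|_*^2\le B^2+C^2\|x-x^*\|^2,\tag{B}$$
$$\|\mathbb E_t\delta_{t+k}(x)\|_*^2\le(\mu/9)^2\big(\|x-x^*\|^2+\epsilon\big)\quad\text{if }k\ge\tau.\tag{M}$$
Enlarging $L$ and $C$ if necessary, we take $L,C\ge\mu$. The parameters are known to the algorithm.

This contains the setting of [1]. Their Assumption C is (V), up to a factor 2. Their Assumption D is
$$\|\mathbb E_t\delta_{t+k}(x)\|_*\le C\rho^{k-1}\|x-x^*\|.\tag{G}$$
It gives (B) with $B=0$. It gives (M) with $\tau=\underline\tau+1$, where $\underline\tau=\lceil\log(9C/\mu)/\log(1/\rho)\rceil$ is their time scale.

### 1.2 Best previous results

The main result of [1, §3.3] is that the fast temporal difference method (FTD) has complexity
$$O\Big(\frac{\tau L}{\mu}\log\frac{R^2}{\epsilon}+\frac{\tau(\sigma^2+\varsigma^2D_X^2)}{\mu^2\epsilon}\Big).\tag{2}$$
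Here $D_X$ is the diameter of $X$. A radius parameter replaces it when $X$ is unbounded. Later work improved parts of (2) under additional assumptions.

- Beznosikov et al. [2] treat Euclidean strongly monotone VIs. They assume uniform ergodicity with mixing time $t_{\rm mix}$ and the *almost sure* bound $\|\delta_t(x)\|^2\le\sigma^2+\varsigma^2\|x-x^*\|^2$. They obtain
$$\tilde O\Big(t_{\rm mix}\Big[\Big(\frac L\mu+\frac{\varsigma^2}{\mu^2}\Big)\log\frac{R^2}\epsilon+\frac{\sigma^2}{\mu^2\epsilon}\Big]\Big).\tag{3}$$
- Solodkin, Veprikov and Beznosikov [3] use multilevel Monte Carlo to remove the mixing time from the smoothness term, up to logarithms. They assume convexity or monotonicity, a compact domain and uniformly bounded noise. The mixing time still multiplies $\sigma^2$.
- Li, Lan and Pananjady [4] remove the mixing time from the leading variance term for realizable linear policy evaluation. Fort, Juditsky and Liang [5] do so for convex minimization. In both, it still multiplies the smoothness term.

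Nakul, Li and Pananjady [6] study a different access model, in which a stored buffer of samples can be reused. Lower bounds linear in the mixing time are known in particular regimes [2, 7, 8]. I know of no earlier matching bounds that separate conditioning, variance and conditional bias.

### 1.3 New results

For a squared error level $\Delta>0$, define
$$\kappa=\frac L\mu,\qquad s(\Delta)=\frac{\varsigma^2+\sigma^2/\Delta}{\mu^2},\qquad m(\Delta)=\frac{C^2+B^2/\Delta}{\mu^2},\qquad n(\Delta)=\kappa+s(\Delta).$$
With $J=\lceil\log_2(R^2/\epsilon)\rceil$ and $\Delta_j=2^{-j}R^2$, put
$$\Phi(\Delta)=n(\Delta)+\tau\min\{n(\Delta),m(\Delta)\},\qquad \mathcal N=\sum_{j=0}^{J-1}\Phi(\Delta_j).$$

**Theorem 1 (upper bound).** Under (1), (V), (B) and (M), the streaming algorithm of Section 2 returns $\hat x$ with $\mathbb E D(\hat x)\le\epsilon$ after at most $6\cdot10^4\,\mathcal N$ samples.

**Theorem 2 (lower bound).** There is a universal $c>0$ with the following property. Let $L\ge8\mu$, $C\ge12\mu$, $R^2\ge256\epsilon$ and $\sigma^2+\varsigma^2>0$. Let $B\ge0$ and $\tau\ge1$ be arbitrary. Take $X=\mathbb R^d$ with Euclidean geometry, for a suitable large $d$. Then every randomized streaming algorithm using at most $c\mathcal N$ samples has $\mathbb E\|\hat x-x^*\|^2>\epsilon$ on some instance satisfying (1), (V), (B), (M) and $\|x^*\|\le R$. The operator of this instance is $\mu$-strongly monotone.

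So the minimax complexity is $\Theta(\mathcal N)$, jointly in all parameters.

**Corollary 3 (the setting of [1]).** Under (1), (V) and (G), with $\tau=\underline\tau+1$, the complexity is at most a constant times
$$\min\Big\{\Big(\frac L\mu+\frac{\varsigma^2+\tau C^2}{\mu^2}\Big)J+\frac{\sigma^2}{\mu^2\epsilon},\quad \tau\Big(\frac L\mu+\frac{\varsigma^2}{\mu^2}\Big)J+\frac{\tau\sigma^2}{\mu^2\epsilon}\Big\}.$$

This follows from Theorem 1 and $\sum_j1/\Delta_j\le2/\epsilon$. The second expression implies (2), on replacing $(\sigma^2,\varsigma^2)$ by $(\sigma^2+\varsigma^2D_X^2,0)$. The first expression contains no $D_X$, and $\tau$ multiplies **neither** $L/\mu$ **nor** $1/\epsilon$.

For example, take $B=\varsigma=0$, $C=12\mu$, $R^2=256\epsilon$ and $L/\mu=\tau=\sigma^2/(\mu^2\epsilon)=k$. Then $\mathcal N=\Theta(k)$. Each upper bound listed above multiplies the smoothness or the variance by the mixing time, which gives order $k^2$.

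Theorem 2 also shows when the term $\tau(L/\mu)\log(R^2/\epsilon)$ in (2) cannot be avoided. It is necessary as soon as $C^2\gtrsim L\mu$, *however small the positive variance is*. This contrasts with almost surely bounded noise, where we improve (3) as follows.

**Corollary 4 (the setting of [2]).** In Euclidean geometry, assume (1) and $\|\delta_t(x)\|^2\le\sigma^2+\varsigma^2\|x-x^*\|^2$. Assume that the noise has stationary mean zero and that the $k$-step kernel has Dobrushin coefficient at most $4^{-\lfloor k/t_{\rm mix}\rfloor}$. Then, for some $\tau=O(t_{\rm mix}\log(2+s(\epsilon)))$, the complexity is
$$O\Big(\Big(\frac L\mu+\frac{t_{\rm mix}\varsigma^2}{\mu^2}\Big)J+\frac{t_{\rm mix}\sigma^2}{\mu^2\epsilon}+\tau\sum_{j<J}\min\{\kappa,1+s(\Delta_j)\}\Big).$$
In particular it is $\tilde O\big(\kappa+t_{\rm mix}(1+s(\epsilon))\big)$, and the leading term as $\epsilon\to0$ has no logarithmic factor.

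## 2. The upper bound

### 2.1 Explore and replay

FTD waits $\tau$ steps before every update. We instead make $\tau$ updates with biased samples and wait once. We then query the same points again, when their answers are nearly unbiased.

**Round$(z,\gamma)$**, using $3\tau$ samples:

1. *Explore.* Set $x_0=z$. For $i=0,\dots,\tau$, query $x_i$ and call the answer $g_i$. If $i<\tau$, compute, with $g_{-1}=g_0$,
$$x_{i+1}=\arg\min_{x\in X}\Big\{\gamma\langle2g_i-g_{i-1},x\rangle+V(x_i,x)+\tfrac1\tau V(z,x)\Big\}.$$
2. *Wait* for $\tau-1$ steps.
3. *Replay.* Query $x_1,\dots,x_\tau$ again, obtaining $g_1',\dots,g_\tau'$. Return
$$z^+=\arg\min_{x\in X}\Big\{\gamma\sum_{i=1}^\tau\langle g_i',x\rangle+4V(z,x)\Big\}.$$

**Epoch$(z,\Delta)$.** Put
$$H=n(\Delta)+\tau m(\Delta),\qquad\gamma=\frac1{400\mu H},\qquad T=\lceil9000H/\tau\rceil .$$
Run $T$ rounds from $z$, each starting at the output of the previous one. Return a uniformly random one of the $T\tau$ replayed points.

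Step 1 is the operator extrapolation of [1] with an added anchor. The outer step follows Nemirovski's prox-method [9], in the relaxed form of Carmon et al. [10]. The analysis uses the auxiliary-sequence device of [11].

We use the standard three-point inequality. If $x^+$ minimizes $\langle g,x\rangle+\sum_ja_jV(y_j,x)$ over $X$, with $a_j>0$, its optimality condition reads
$$\langle g,x^+-u\rangle\le\sum_ja_j\big[V(y_j,u)-V(x^+,u)-V(y_j,x^+)\big]\qquad(u\in X).\tag{4}$$
Induction using (4) with $u=x^*$, together with (1), (V) and (B), shows that all expectations below are finite.

### 2.2 One round

Write $e_i=g_i-F(x_i)$, $e_i'=g_i'-F(x_i)$ and $\Sigma=\frac1\tau\sum_{i=1}^\tau\|x_i-z\|^2$. Sums over $i$ run from $1$ to $\tau$ unless marked otherwise.

**Lemma 5.** If $8\gamma^2L^2\le1$, then on every sample path and for all $u\in X$,
$$\gamma\sum_i\langle g_i,x_i-u\rangle+\tfrac12\Sigma\le2V(z,u)+8\gamma^2\sum_{i=0}^\tau\|e_i\|_*^2 .$$

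*Proof.* Let $d_i=g_i-g_{i-1}$, so $d_0=0$. For $0\le i<\tau$, (4) gives
$$\gamma\langle g_i+d_i,x_{i+1}-u\rangle\le V(x_i,u)-V(x_{i+1},u)-V(x_i,x_{i+1})+\tfrac1\tau[V(z,u)-V(z,x_{i+1})].$$
The inner product on the left equals
$$\langle g_{i+1},x_{i+1}-u\rangle-\langle d_{i+1},x_{i+1}-u\rangle+\langle d_i,x_i-u\rangle+\langle d_i,x_{i+1}-x_i\rangle .$$
Summing, and using $V(x,y)\ge\frac12\|x-y\|^2$, we get
$$\begin{aligned}\gamma\sum_i\langle g_i,x_i-u\rangle+\tfrac12\Sigma\le{}&2V(z,u)+\gamma\langle d_\tau,x_\tau-u\rangle-\tfrac12\|x_\tau-u\|^2\\&-\gamma\sum_{i=1}^{\tau-1}\langle d_i,x_{i+1}-x_i\rangle-\tfrac12\sum_i\|x_i-x_{i-1}\|^2.\end{aligned}$$
By $ab\le a^2+b^2/4$, the right side is at most
$$2V(z,u)+\sum_i\big(\gamma^2\|d_i\|_*^2-\tfrac14\|x_i-x_{i-1}\|^2\big).$$
Finally, $\|d_i\|_*^2\le2L^2\|x_i-x_{i-1}\|^2+4\|e_i\|_*^2+4\|e_{i-1}\|_*^2$. ∎

Put $S=\sigma^2+\tau B^2$ and $\Lambda=\varsigma^2+\tau C^2$. Only the bias parameters are multiplied by $\tau$.

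**Lemma 6.** If $\gamma L\le1/400$ and $\gamma\Lambda\le\mu/400$, then
$$\frac1\tau\sum_i\mathbb E D(x_i)\le\frac{4\,\mathbb E[D(z)-D(z^+)]}{\gamma\mu\tau}+\frac{76\gamma S}\mu+\frac\epsilon9 .$$

*Proof.* Decompose
$$\gamma\sum_i\langle g_i',x_i-x^*\rangle=\gamma\sum_i\langle g_i',z^+-x^*\rangle+\gamma\sum_i\langle g_i,x_i-z^+\rangle+\gamma\sum_i\langle e_i'-e_i,x_i-z^+\rangle.\tag{5}$$
By (4), the first term is at most $2D(z)-2D(z^+)-4V(z,z^+)$. Lemma 5 with $u=z^+$ bounds the second.

*The third term.* List the pairs $(x_i,-e_i)$ and $(x_i,e_i')$, $1\le i\le\tau$, in time order as $(y_j,\eta_j)$, $1\le j\le2\tau$. Write $\eta_j=\beta_j+\zeta_j$, where $\beta_j$ is the conditional mean of $\eta_j$ just before its query.

For the bias part, Young's inequality gives
$$\gamma\langle\beta_j,y_j-z^+\rangle\le\frac{\|y_j-z\|^2}{8\tau}+\frac{\|z-z^+\|^2}{4\tau}+3\tau\gamma^2\|\beta_j\|_*^2 .$$
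The sum over $j$ is at most $\frac14\Sigma+V(z,z^+)+3\tau\gamma^2\sum_j\|\beta_j\|_*^2$.

For the martingale part, define $w_1=z$ and $w_{j+1}=\arg\min_{w\in X}\{\gamma\langle\zeta_j,w\rangle+V(w_j,w)\}$. By (4), on every sample path,
$$\gamma\sum_j\langle\zeta_j,w_j-z^+\rangle\le V(z,z^+)+\tfrac{\gamma^2}2\sum_j\|\zeta_j\|_*^2 .$$
Both $y_j$ and $w_j$ are determined before the $j$th query, so $\mathbb E\langle\zeta_j,y_j-w_j\rangle=0$.

Insert these bounds in (5). The coefficients of $V(z,z^+)$ sum to $-4+2+1+1=0$. Hence
$$\gamma\sum_i\mathbb E\langle g_i',x_i-x^*\rangle+\tfrac14\mathbb E\Sigma\le2\mathbb E[D(z)-D(z^+)]+\gamma^2\mathcal E,\tag{6}$$
where
$$\mathcal E=\mathbb E\Big[8\sum_{i=0}^\tau\|e_i\|_*^2+\sum_j\big(\tfrac12\|\zeta_j\|_*^2+3\tau\|\beta_j\|_*^2\big)\Big].$$

*The error $\mathcal E$.* Let $U(x)=S+\Lambda\|x-x^*\|^2$. Conditions (V) and (B) with $k=1$ give
$$\mathbb E\|e_i\|_*^2\le2\mathbb E U(x_i),\qquad \mathbb E\big[\|\zeta_j\|_*^2+\tau\|\beta_j\|_*^2\big]\le\mathbb E U(y_j).$$
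Also $\|z-x^*\|^2\le2\Sigma+\frac2\tau\sum_i\|x_i-x^*\|^2$. Therefore
$$\mathcal E\le22\sum_i\mathbb E U(x_i)+16\,\mathbb E U(z)\le38\tau S+54\Lambda\sum_i\mathbb E D(x_i)+32\Lambda\,\mathbb E\Sigma .$$

*The left side of (6).* Each replay occurs at least $\tau$ steps after the end of exploration. Condition on that time and apply (1) and (M). Since $r\sqrt{r^2+\epsilon}\le r^2+\epsilon/2$,
$$\mathbb E\langle g_i',x_i-x^*\rangle\ge\tfrac89\mu\,\mathbb E D(x_i)-\tfrac1{18}\mu\epsilon .$$

The step-size conditions and $L\ge\mu$ give $32\gamma^2\Lambda\le\frac14$ and $\frac89\mu-54\gamma\Lambda\ge\frac12\mu$. So (6) yields
$$\tfrac12\gamma\mu\sum_i\mathbb E D(x_i)\le2\mathbb E[D(z)-D(z^+)]+38\gamma^2\tau S+\tfrac1{18}\gamma\mu\tau\epsilon .$$
Divide by $\gamma\mu\tau/2$. ∎

### 2.3 Proof of Theorem 1

Suppose $\mathbb E D(z)\le\Delta$ with $\Delta\ge\epsilon$. Since $H=\kappa+(\Lambda+S/\Delta)/\mu^2$, Lemma 6 applies to every round of Epoch$(z,\Delta)$. Telescoping shows that its output $\hat z$ satisfies
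$$\mathbb E D(\hat z)\le\frac{1600H}{T\tau}\Delta+\frac{76}{400}\Delta+\frac\Delta9\le\frac\Delta2 .$$
The epoch uses at most
$$3\tau T\le27000H+3\tau\tag{7}$$
samples. Nothing so far used $C\ge\mu$. With that normalization $m\ge1$, so the cost is at most $27003(n+\tau m)$.

Alternatively, run the epoch on the *thinned* stream that keeps every $\tau$th sample. This stream satisfies (V). By (M), it satisfies (B) and (M) with $(B,C,\tau)$ replaced by $(\mu\sqrt\epsilon/9,\ \mu/9,\ 1)$. Its value of $H$ is at most $2n$. By (7), the epoch then costs at most $54003\,\tau n$ original samples.

The algorithm runs one epoch for each of $\Delta_0,\dots,\Delta_{J-1}$ in turn. It thins exactly when $n(\Delta_j)<m(\Delta_j)$. Epoch $j$ costs at most $6\cdot10^4\,\Phi(\Delta_j)$, and the final expected error is at most $2^{-J}R^2\le\epsilon$. ∎

### 2.4 Proof of Corollary 4

Let $b(x)^2=\sigma^2+\varsigma^2\|x-x^*\|^2$. Ergodicity gives
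$$\|\mathbb E_t\delta_{t+k}(x)\|\le2\cdot4^{-\lfloor k/t_{\rm mix}\rfloor}b(x).$$
Since $b(x)^2\le\mu^2s(\epsilon)(\|x-x^*\|^2+\epsilon)$, condition (M) holds with the stated $\tau$. Conditions (V) and (B) hold with $B=\sigma$ and $C=\max\{\varsigma,\mu\}$. By (7), an epoch costs $O(\kappa+\tau(1+s))$.

Alternatively, answer each query by waiting $\tau$ steps and averaging the next $\tau$ samples. For $i,j\ge1$,
$$|\mathbb E_t\langle\delta_{t+i}(x),\delta_{t+j}(x)\rangle|\le2\cdot4^{-\lfloor|i-j|/t_{\rm mix}\rfloor}b(x)^2 .$$
So this batched stream has conditional variance at most $6t_{\rm mix}b(x)^2/\tau$. It satisfies the same bias bounds as the thinned stream. By (7), an epoch on it costs $O(\tau\kappa+t_{\rm mix}s)$ original samples.

The cheaper option costs $O(\kappa+t_{\rm mix}s+\tau\min\{\kappa,1+s\})$. Sum over the epochs. ∎

## 3. The lower bound

### 3.1 Block oracles

Throughout this section the geometry is Euclidean and $\Delta\ge256\epsilon$ is fixed. Write
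$$\varrho(x)=\min\{\|x-x^*\|^2,\Delta\}.$$
Split the times $1,\dots,N$ into $Q$ consecutive blocks. A *block oracle* answers a query $x$ in block $b$ by $\tilde F(x,W_b)$. Here $W_1,W_2,\dots$ are i.i.d. and $\mathbb E\tilde F(x,W)=F(x)$ for each fixed $x$. We denote the queries by $x_1,\dots,x_N$ and the output by $x_{N+1}$.

We give two random constructions. In both, $d\to\infty$ while everything else, including $N$, stays fixed. All $o(1)$ terms are uniform over algorithms.

Both proofs use the following device. We specify finitely many answer rules, indexed by *labels*. For a fixed label sequence $\ell=(\ell_1,\dots,\ell_N)$, the *$\ell$-run* is the run of the algorithm, with the same seed, in which query $t$ is answered by rule $\ell_t$. The number of sequences does not depend on $d$. Hence events that have probability $1-o(1)$ for each $\ell$ hold for all $\ell$ simultaneously with probability $1-o(1)$.

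### 3.2 The cost of variance

**Lemma 7.** Let $A\ge32$ and $Q\le\frac A{32}\ln\frac\Delta{8\epsilon}$. There is a random block oracle with $F(x)=\mu(x-x^*)$ and
$$\|\tilde F(x,W)-F(x)\|^2\le A\mu^2\varrho(x)\quad\text{for all }x,W,$$
such that for every algorithm, with probability $1-o(1)$, both $\|x^*\|^2\le\Delta$ and $\|x_{N+1}-x^*\|^2\ge2\epsilon$.

*Proof.* Draw $x^*$ from the centered Gaussian with covariance $\frac\Delta{2d}I_d$. Put $a_l=2^{-l}\Delta$ for $0\le l\le\lceil\log_2(\Delta/\epsilon)\rceil$. The *level* of $x$ is the least $l$ with $a_l\le\|x-x^*\|^2$, if there is one.

Let $W=(W^l)_l$ consist of independent centered Gaussian vectors with covariance $\frac1{2d}I_d$. At a point of level $l$, set
$$\tilde F(x,W)=\mu(x-x^*)+\mu\sqrt{Aa_l}\,W^l\,\mathbf 1\{\|W^l\|\le1\}.$$
At points with no level the oracle is exact. By symmetry the oracle is unbiased. The noise bound holds because $a_l\le\varrho(x)$.

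Rule $l$ is the same formula without the indicator, applied whatever the level of $x$. Fix $\ell$, and let $\mathcal I_t$ be the deterministic set of pairs (block, label) used up to time $t$. In the $\ell$-run, $x_{t+1}$ is a function of the seed and the vectors $x^*-\sqrt{Aa_l}\,W_b^l$ for $(b,l)\in\mathcal I_t$. Given these, $x^*$ is Gaussian with covariance $I_d/(2dP_t)$, where
$$P_t=\frac1\Delta+\sum_{(b,l)\in\mathcal I_t}\frac1{Aa_l}.$$
Among balls of a given radius, the one centered at the mean has the largest Gaussian mass. So
$$\|x_{t+1}-x^*\|^2>\frac1{4P_t}\tag{8}$$
fails with probability at most $\Pr(\chi_d^2\le d/2)=o(1)$. Thus, with probability $1-o(1)$, (8) holds for all $\ell$ and all $0\le t\le N$, every $\|W_b^l\|\le1$, and $\|x^*\|^2\le\Delta$. We work on this event.

We show by induction on $t$ that $\|x_{t+1}-x^*\|^2>2\epsilon$ in the true run. By the induction hypothesis, $x_1,\dots,x_t$ have levels $\ell_1,\dots,\ell_t$. The true run then agrees with a corresponding $\ell$-run up to and including $x_{t+1}$.

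For $i\le t$ we have $1/a_{\ell_i}\le8P_{i-1}$. This is clear if $\ell_i=0$. Otherwise it follows from $2a_{\ell_i}>\|x_i-x^*\|^2$ and (8).

Let $i_0+1,\dots,i_1$ be the times up to $t$ that lie in one block. The distinct labels used there contribute a geometric sum, which is at most twice its largest term. Hence
$$P_{i_1}-P_{i_0}\le16P_{i_1}/A.$$
Since $A\ge32$, this gives $P_{i_1}\le e^{32/A}P_{i_0}$. Therefore $P_t\le e^{32Q/A}/\Delta\le1/(8\epsilon)$, and (8) completes the induction. ∎

### 3.3 The cost of adaptivity

The next instance is a chain of hidden directions, in which finding one direction unlocks the next. Its oracle erases a tiny fraction of the coordinates of each direction. It unlocks the next direction only if the query correlates with the *erased* coordinates of the current one.

A query chosen independently of the erasures almost always passes this test, so the variance is tiny. A query that learned the current direction only during the current block fails it.

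Random chains with a suppressed last link appear in Arjevani et al. [12]. The test is in the spirit of fingerprinting arguments in adaptive data analysis [13].

**Lemma 8.** Let $K\ge4$ be an integer, let $\alpha>0$ be arbitrary, and let $Q\le\frac K8\ln\frac\Delta{16\epsilon}$. There is a random block oracle such that $F$ is $\mu$-strongly monotone and $2\mu K$-Lipschitz, $\|x^*\|^2\le\Delta$, and for all $x$ and $W$,
$$\|\tilde F(x,W)-F(x)\|^2\le33K\mu^2\varrho(x),\qquad\mathbb E_W\|\tilde F(x,W)-F(x)\|^2\le\alpha\mu^2\varrho(x).$$
For every algorithm, $\|x_{N+1}-x^*\|^2\ge2\epsilon$ with probability $1-o(1)$.

*Proof.* **The operator.** Let $M=Q+K$ and work in $(\mathbb R^d)^M$. Let $v_i$ be supported on the $i$th factor, with independent uniform entries $\pm d^{-1/2}$. The $v_i$ are orthonormal. Put
$$q=1-\tfrac1K,\qquad p=1-\tfrac2K,\qquad\lambda_i=p^{i-1}\sqrt{\Delta/K},\qquad\theta=\lambda_M/K .$$
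Let $\Pi$ be the projection onto the ball of radius $\sqrt\Delta$ about $0$. Define $c_0(x)=\lambda_1$ and, for $1\le i<M$,
$$c_i(x)=\min\{\lambda_{i+1},\ q(\langle v_i,\Pi x\rangle-\theta)_+\}.$$
Set
$$G(x)=\sum_{i=0}^{M-1}c_i(x)v_{i+1},\qquad F(x)=\mu K\,(x-G(x)).$$
The map $G$ is $q$-Lipschitz. Hence $F$ is $\mu$-strongly monotone and $2\mu K$-Lipschitz.

The point $x^*=\sum_i\lambda_iv_i$ has $\|x^*\|^2\le\lambda_1^2/(1-p^2)\le\Delta/2$. Since $q(\lambda_i-\theta)\ge\lambda_{i+1}$, it satisfies $G(x^*)=x^*$. So it is the solution.

Define the *frontier* $f(x)$ as the largest $i$ with $\langle v_i,\Pi x\rangle>\theta$, or $0$ if there is none. If $f=f(x)\le Q$, then, using $\theta\le\lambda_j/4$,
$$\|x-x^*\|^2\ge\|\Pi x-x^*\|^2\ge\sum_{j=f+1}^{f+K}(\lambda_j-\theta)^2\ge\frac9{16}\lambda_{f+1}^2\,\frac{1-e^{-4}}{4/K}\ge\frac{K\lambda_{f+1}^2}8 .$$
Moreover $K\lambda_{f+1}^2=\Delta p^{2f}$ lies in $[16\epsilon,\Delta]$, because $p\ge e^{-4/K}$. Thus
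$$f(x)\le Q\quad\Longrightarrow\quad\varrho(x)\ge K\lambda_{f(x)+1}^2/8\ge2\epsilon.\tag{9}$$

**The oracle.** Fix a small $\nu\le1/2$ with $1/\nu$ an integer, and let $d$ be a multiple of $1/\nu$. Let $W=(I_1,\dots,I_M)$, where the $I_i$ are independent and $I_i$ is a uniformly random set of $\nu d$ coordinates of the $i$th factor. Define
$$\hat v_i=\frac{v_i|_{I_i}}\nu,\qquad\tilde v_i=\frac{v_i|_{I_i^c}}{1-\nu}.$$
Both have mean $v_i$. Also $\|\tilde v_i\|^2\le2$ and $\|\tilde v_i-v_i\|^2=\nu/(1-\nu)\le2\nu$.

If $f(x)>Q$, the oracle is exact. If $f=f(x)\le Q$, set
$$\tilde F(x,W)=\mu K\Big(x-\sum_{i<f}c_i(x)\tilde v_{i+1}-Z\,c_f(x)\tilde v_{f+1}\Big).\tag{10}$$
Here $Z=1$ if $f=0$. Otherwise
$$Z=\frac{\mathbf 1\{\langle\hat v_f,\Pi x\rangle>\theta/2\}}{\pi_f(x)},\qquad\pi_f(x)=\Pr_W\big(\langle\hat v_f,\Pi x\rangle>\theta/2\big).$$

For fixed $x$ with $f\ge1$, the variable $\langle\hat v_f,\Pi x\rangle$ has mean greater than $\theta$. Its variance is at most $\Delta/(\nu d)$, by comparison with sampling with replacement. Chebyshev's inequality gives $\pi_f(x)\ge1-\nu$ for large $d$, uniformly in $x$. Hence
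$$\mathbb EZ=1,\qquad|Z-1|\le1,\qquad\mathbb E(Z-1)^2\le2\nu .$$
The oracle is unbiased, since $Z$ and $\tilde v_{f+1}$ depend on different, independent sets.

The noise is $-\mu K$ times
$$\sum_{i\le f}c_i(x)(\tilde v_{i+1}-v_{i+1})+(Z-1)c_f(x)\tilde v_{f+1}.$$
Using $c_i\le\lambda_{i+1}$ and (9),
$$\|\tilde F-F\|^2\le\mu^2K^2\big[4\nu\Delta+4(Z-1)^2\lambda_{f+1}^2\big]\le\Big[\frac{2K^2\nu\Delta}\epsilon+32K(Z-1)^2\Big]\mu^2\varrho(x).$$
Both noise bounds follow once $\nu$ is small enough. The choice of $\nu$ does not depend on $d$.

**At most one link per block.** The labels are $0,\dots,Q$. In block $b$, a label $f<b$ answers by formula (10) with that value of $f$, reading $0/0$ as $0$. A label $f\ge b$ answers by
$$\mu K\Big(x-\sum_{i<b}c_i(x)\tilde v_{i+1}\Big).$$
Count the output as belonging to block $Q$.

In a fixed $\ell$-run, a point $x_t$ in block $b$ is a function of the following data:

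- the seed and $W_1,\dots,W_Q$;
- the directions $v_1,\dots,v_{b-1}$;
- the entries of $v_b$ outside the set $I_b$ of $W_b$.

Given these data, all other entries of the directions are independent uniform signs. So the quantities
$$\langle\hat v_b,\Pi x_t\rangle\ \text{(formed with $W_b$)}\qquad\text{and}\qquad\langle v_j,\Pi x_t\rangle\quad(j>b)$$
have conditional mean zero and variance at most $\Delta/(\nu^2d)$. With probability $1-o(1)$, all of them are at most $\theta/2$, for all $\ell$ and $t$.

On this event, the true run is the $\ell$-run with $\ell_t=f(x_t)$. Indeed, suppose they agree up to a query $x_t$ in block $b$. Then $f(x_t)\le b$, and if $f(x_t)=b$ then $Z=0$. In either case the true answer is the one given by label $f(x_t)$.

It follows that $f(x_{N+1})\le Q$, and (9) finishes the proof. ∎

### 3.4 Proof of Theorem 2

**From blocks to Markov chains.** For a block length $h\in\{1,\tau\}$, let
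$$\xi_t=(W_{\lceil t/h\rceil},\ t\bmod h).$$
This is a time-homogeneous Markov chain with a unique invariant law, under which the oracle is unbiased. Let $x$ be $\mathcal F_t$-measurable.

- If $t+k$ is in the same block as $t$, which forces $k<h$, the conditional variance is zero. The conditional bias is the noise itself.
- Otherwise the conditional bias is zero, and the conditional variance is $\mathbb E_W\|\tilde F(x,W)-F(x)\|^2$.

So (M) always holds. Condition (V) holds if the mean squared noise is at most $s(\Delta)\mu^2\varrho(x)$, because this is at most $\sigma^2+\varsigma^2\|x-x^*\|^2$. Likewise, (B) holds if $h=1$, or if the squared noise is always at most $m(\Delta)\mu^2\varrho(x)$.

**One scale.** Let $256\epsilon\le\Delta\le R^2$. For large $d$, the events in Lemmas 7 and 8 have probability above $1/2$. By averaging, an algorithm with at most $Qh$ samples then has mean squared error above $\epsilon$ on some fixed instance with $\|x^*\|\le R$.

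Take $Q$ as large as the lemmas allow, with the following admissible choices. Here $s$ and $m$ are evaluated at $\Delta$.

| Lemma | $h$ | Parameters | $Qh/\ln(\Delta/\epsilon)$ is at least a constant times |
|---|---|---|---|
| 8 | $1$ | $K=\lfloor\kappa/2\rfloor,\ \alpha=s$ | $\kappa$ |
| 8 | $\tau$ | $K=\lfloor\min\{\kappa/2,m/33\}\rfloor,\ \alpha=s$ | $\tau\min\{\kappa,m\}$ |
| 7 | $1$ | $A=s$ | $s$ |
| 7 | $\tau$ | $A=\min\{s,m\}$ | $\tau\min\{s,m\}$ |

The hypotheses of the theorem ensure $K\ge4$ and $\alpha>0$. If $A<32$ in the third or fourth row, its bound follows from the first or second row respectively. In every row that is used, $Q\ge1$.

Since $\min\{n,m\}\le\min\{\kappa,m\}+\min\{s,m\}$, the number of samples needed exceeds a universal constant times
$$\Gamma=\max_{256\epsilon\le\Delta\le R^2}\Phi(\Delta)\ln(\Delta/\epsilon).$$

**Summing the scales.** It remains to show $\mathcal N=O(\Gamma)$. Write $n=n_0+n_1/\Delta$ and $m=m_0+m_1/\Delta$. Then $\Phi$ is at most the sum of the six functions
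$$n_0,\quad\frac{n_1}\Delta,\quad\tau\min\{n_0,m_0\},\quad\tau\min\Big\{n_0,\frac{m_1}\Delta\Big\},\quad\tau\min\Big\{m_0,\frac{n_1}\Delta\Big\},\quad\frac{\tau\min\{n_1,m_1\}}\Delta .$$
Each is at most $\Phi$. Each nonzero one has the form $g(\Delta)=\min\{a,b/\Delta\}$ with $a,b\in(0,\infty]$, not both infinite. Let $\Delta^\circ$ be the point of $[256\epsilon,R^2]$ nearest to $b/a$.

- If some $\Delta_j>\Delta^\circ$, then $\Delta^\circ\ge b/a$. The terms $g(\Delta_j)$ with $\Delta_j>\Delta^\circ$ are then geometric, with sum at most $2g(\Delta^\circ)$.
- At most $1+\log_2(\Delta^\circ/\epsilon)$ indices have $\epsilon<\Delta_j\le\Delta^\circ$. If $\Delta^\circ\le b/a$, each such term equals $g(\Delta^\circ)$. Otherwise $\Delta^\circ=256\epsilon$, and each is at most $b/\epsilon=256g(\Delta^\circ)$.

Thus $\sum_jg(\Delta_j)=O\big(g(\Delta^\circ)\ln(\Delta^\circ/\epsilon)\big)=O(\Gamma)$ for each of the six functions. ∎

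## 4. Scope of the optimality claim

Theorems 1 and 2 match for the class (V), (B), (M). Like the bound (2), this class describes mixing through the single number $\tau$.

For the smaller class with geometric decay (G), a logarithmic gap remains in the mixing term. Suppose $C\ge24\mu$, and apply Theorem 2 with $(B,C,\tau)$ replaced by $(0,C/2,h)$, where $h=2+\lfloor\ln2/\ln(1/\rho)\rfloor$. The hard instances satisfy (G), because $\rho^{k-1}\ge1/2$ for $k<h$. Since $h\ge\ln2/(1-\rho)$, the lower bound for this class is
$$\Omega\Big(\sum_{j<J}\Big[n(\Delta_j)+\frac{\min\{n(\Delta_j),C^2/\mu^2\}}{1-\rho}\Big]\Big).$$
Theorem 1 matches the first term up to a constant. It matches the second up to a factor $O(\log(C/\mu))$, which does not depend on $\epsilon$. I do not close this gap.

The lower bounds concern high dimension and streaming access, which is the access FTD uses. They do not cover algorithms that store and re-evaluate old samples. In the hard instances $F$ is Lipschitz, but the individual maps $\tilde F(\cdot,\xi)$ are not. Neither FTD nor Theorem 1 requires them to be.
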